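# Largest Shapiro Steps of a Mesoscopic Josephson Junction in the Presence of Light Fields of Given Stellar Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how high a Shapiro step can be when a mesoscopic Josephson junction is driven by one quantum mode with coupling $\xi$. The largest step for classical light falls off as $e^{-\xi^2/2}$. We prove that for light of stellar rank at most $k$ it is of order $\min\{(k+1)\xi^{-2},\xi^{-2/3}\}$, uniformly in $k$ and in $\xi\ge1$. Sharp constants are obtained for Gaussian light, for $1\ll k\ll\xi^{4/3}$, and for $k\gg\xi^{4/3}$, which includes unrestricted light. At every coupling, squeezed light can exceed the classical limit. At all but countably many couplings, a single step can certify arbitrarily high stellar rank. One dc amplitude thus bounds the non-Gaussianity of the field from below, without state reconstruction or any assumption on its energy.

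## 1 Introduction

An irradiated Josephson junction carries a dc supercurrent when its Josephson frequency is a multiple of the field frequency [1]. In a mesoscopic Josephson junction (MJJ) the field may have to be quantized, and the heights of these Shapiro steps then depend on its state [2,3]. The relevant coupling $\xi$ is the zero-point fluctuation that the mode induces in the junction phase.

Light is called classical if it is a mixture of Glauber coherent states (CS). Nonclassical light is graded further by the stellar rank [4,5]. Mixtures of Gaussian states have rank zero, the $k$-photon state has rank $k$, and even and odd CS have infinite rank. An observable certifies rank above $k$ when its mean exceeds a threshold, which is usually found numerically, one rank at a time [6]. Witnesses based on moments and on the Wigner function have appeared recently [7]. For the characteristic function, Vogel gave the classical bound, and Ryl, Sperling and Vogel computed thresholds for superpositions of up to five CS [8].

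Kuang, Wang and Ge [9] calculated the steps for even and odd CS. They concluded that the MJJ distinguishes classical from nonclassical light, and one nonclassical field from another. That conclusion rests on comparing particular states, and the absence of odd steps, which they emphasize, also occurs for the classical mixture of $|Z\rangle$ and $|-Z\rangle$. Souquet et al. [10] later derived inequalities that classical light imposes on the conductance of a normal junction. Most recently Hübler, Belzig and Cuevas [11] expressed the Cooper-pair steps through the density matrix of an arbitrary field, and proposed reconstructing it from transport data. To our knowledge, the largest step that Gaussian light, light of given rank, or arbitrary light can produce has not been determined.

This paper addresses that problem. Fix a step $n\ge1$ and measure its height in units of the critical current. Let $T_n^{\rm cl}$, $T_{n,k}$ and $Q_n=T_{n,\infty}$ be the suprema of the height over classical states, states of rank at most $k$, and all states. We prove that for every $\xi>0$

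$$T_n^{\rm cl}=e^{-\xi^2/2}\max_x|J_n(x)|<T_{n,0}\le T_{n,1}\le\cdots\longrightarrow Q_n .\tag{1}$$

Moreover, $T_{n,k}<Q_n$ for every finite $k$, unless $\xi^2$ is a zero of some Laguerre polynomial $L_m^{(n)}$. Our main result is that there are constants $c_n,C_n>0$ such that, for all $\xi\ge1$ and $0\le k\le\infty$,

$$c_n\min\Big\{\frac{k+1}{\xi^2},\,\xi^{-2/3}\Big\}\le T_{n,k}\le C_n\min\Big\{\frac{k+1}{\xi^2},\,\xi^{-2/3}\Big\},\tag{2}$$

and that, as $\xi\to\infty$,

$$T_{n,k}=(1+o(1))\times\begin{cases}\sqrt{2/(\pi e)}\;\xi^{-2}, & k=0,\\[2pt] k/(\pi\xi^2), & k\to\infty,\ k/\xi^{4/3}\to0,\\[2pt] \mu\,\xi^{-2/3}, & k/\xi^{4/3}\to\infty\ \text{ or }\ k=\infty .\end{cases}\tag{3}$$

Here $\mu=2^{1/3}\max_x\mathrm{Ai}(x)\approx0.675$. Sec. 2 sets up the model and proves (1). Sec. 3 gives the upper bounds for finite rank. Sec. 4 constructs states that attain them, finds the quantum limit, and returns to even and odd CS. Sec. 5 contains our conclusions.

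## 2 Step heights of the MJJ in the presence of classical and nonclassical light fields

We use the external-field model of Refs. [2,9], with $\hbar=1$:

$$\hat I(t)=I_{cr}\sin\hat\theta(t),\qquad e^{i\hat\theta(t)}=e^{i(\omega_0t+\theta_0)}D(\xi e^{i\omega_1t}).\tag{4}$$

Here $D(\beta)=e^{\beta a^\dagger-\beta^*a}$, $\omega_1$ is the mode frequency, $\omega_0$ is the Josephson frequency, and $\theta_0$ is a constant phase. As in Refs. [10,11], the coupling is a free parameter set by the circuit. Define

$$S_n=\frac1{2\pi}\int_0^{2\pi}e^{-in\vartheta}D(\xi e^{i\vartheta})\,d\vartheta,\qquad s_n=\mathrm{Tr}\,\rho S_n .\tag{5}$$

At $\omega_0=n\omega_1$ the dc current is $I_{cr}\,\mathrm{Im}(e^{i\theta_0}s_{-n})$, and $s_{-n}=(-1)^ns_n^*$. Its maximum over $\theta_0$ is $I_{cr}|s_n|$, so we call $|s_n|$ the step height.

The number-state matrix elements of $D$ [12] give

$$S_n=\sum_{m\ge0}w_m|m+n\rangle\langle m|,\qquad w_m=\sqrt{\frac{m!}{(m+n)!}}\;\xi^ne^{-\xi^2/2}L_m^{(n)}(\xi^2).\tag{6}$$

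This is the low-frequency form of the step amplitude in Ref. [11]. For fixed $\xi$, Fejér's formula [13, Theorem 8.22.1] reads

$$w_m=\pi^{-1/2}(\xi^2m)^{-1/4}\cos\!\big(2\xi\sqrt m-\tfrac{n\pi}2-\tfrac\pi4\big)+O(m^{-3/4}).\tag{7}$$

Hence $S_n$ is compact, an instance of known results on Weyl transforms of measures [14].

We need the following facts from Ref. [4]. The stellar rank of $\psi=\sum\psi_m|m\rangle$ is the number of zeros of $F(z)=\sum\psi_mz^m/\sqrt{m!}$. It is at most $k$ exactly when
$$F(z)=R(z)e^{\lambda z^2+bz}$$
with $R$ a polynomial of degree at most $k$. Equivalently, $\psi=G\phi$, where $G$ is a Gaussian unitary and $\phi$ lies in $V_k=\mathrm{span}\{|0\rangle,\dots,|k\rangle\}$. The unit vectors of rank at most $k$ form a closed set, and a mixed state has rank at most $k$ if it is a mixture of them.

Since $|s_n|$ is convex in $\rho$, all our suprema may be taken over pure states. A phase rotation of the field preserves the rank and changes the phase of $s_n$ at will. We may therefore maximize the mean of $H_n=(S_n+S_n^\dagger)/2$, so $Q_n$ is the largest eigenvalue of this compact operator. Up to a factor and a phase rotation, $H_n$ is the rotating-wave Hamiltonian of Josephson photonics [15]. The union of the $V_k$ is dense, so $T_{n,k}\to Q_n$.

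**Classical and squeezed light.** A Glauber CS $|Z\rangle$ has $|s_n|=e^{-\xi^2/2}|J_n(2\xi|Z|)|$, which gives the value of $T_n^{\rm cl}$ in (1). Let $j>0$ maximize $|J_n|$, so that $J_n'(j)=0$. A state with real amplitude $j/2\xi$ and squeezing parameter $\epsilon$ has

$$\langle D(\xi e^{i\vartheta})\rangle=\exp\!\big[ij\sin\vartheta-\tfrac12\xi^2(\cosh2\epsilon+\sinh2\epsilon\cos2\vartheta)\big].$$

Using $J_{n-2}+J_{n+2}=4J_n''+2J_n$ and Bessel's equation, we find at $\epsilon=0$

$$\frac{ds_n}{d\epsilon}=-\tfrac12\xi^2e^{-\xi^2/2}\big[J_{n-2}(j)+J_{n+2}(j)\big]=\xi^2\Big(1-\frac{2n^2}{j^2}\Big)s_n .\tag{8}$$

By Siegel's theorem [16], $J_n'$ has no nonzero algebraic zero, so $j\ne\sqrt2\,n$. A small squeezing of the right sign therefore raises the step above $T_n^{\rm cl}$. This completes the proof of (1).

**The rank of the optimal field.** Suppose $T_{n,k}=Q_n$ for a finite $k$. Choose unit vectors of rank at most $k$ with $\langle H_n\rangle\to Q_n$, and pass to a subsequence with weak limit $\psi$. Compactness gives $\langle\psi|H_n|\psi\rangle=Q_n>0$. It follows that $\|\psi\|=1$, that the convergence is in norm, and that $\psi$ is an eigenvector of rank at most $k$. Its coefficients satisfy

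$$2Q_n\psi_{m+n}=w_m\psi_m+w_{m+n}\psi_{m+2n},\qquad m\ge0 .\tag{9}$$

With $M_m=\sup_{l\ge m}|\psi_l|$, this implies $Q_nM_{m+n}\le M_m\sup_{l\ge m}|w_l|$. Since $w_l\to0$, we have $|\psi_m|=O(\delta^m)$ for every $\delta>0$. The Cauchy–Schwarz inequality then gives $|F(z)|=O(e^{\delta^2|z|^2})$ for every $\delta>0$, which forces $\lambda=0$.

If $b\ne0$, then $\psi_m=b^m\tilde R(m)/\sqrt{m!}$ for a nonzero polynomial $\tilde R$. Dividing (9) by $\psi_m$ gives $w_m=O(m^{-n/2})$, in contradiction with (7).

Thus $F$ is a polynomial, say of degree $M$. Equation (9) at $m=M$ now gives $w_M=0$, that is, $L_M^{(n)}(\xi^2)=0$. Outside this countable set of couplings, $T_{n,k}<Q_n$ for every finite $k$. A single step at a single coupling can therefore certify any prescribed stellar rank.

## 3 Upper bounds on the step heights in the presence of fields of finite stellar rank

The step height is at most the mean modulus of the characteristic function on a circle. A Gaussian unitary turns this circle into an ellipse of the same area, and we need a bound that holds for all such ellipses.

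Let $\psi=G\phi$ with $\phi\in V_k$. Up to a phase, $G^\dagger D(\beta)G=D(\Lambda\beta)$, where $\Lambda$ is real-linear with determinant one. In the singular value decomposition of $\Lambda$, one rotation shifts $\vartheta$ and the other can be absorbed into $\phi$. Hence

$$|s_n|\le\frac1{2\pi}\int_0^{2\pi}|\langle\phi|D(\beta_\vartheta)|\phi\rangle|\,d\vartheta,\qquad \beta_\vartheta=y\cos\vartheta+iY\sin\vartheta,\tag{10}$$

where $yY=\xi^2$ and $y\le\xi\le Y$.

**Gaussian light.** For $k=0$ the integrand is $e^{-|\beta_\vartheta|^2/2}$. With $z=(Y^2-y^2)/4$, the right side of (10) equals

$$e^{-y^2/2}e^{-z}I_0(z)=I_0(z)\,e^{-\sqrt{z^2+\xi^4/4}} .\tag{11}$$

For $y^2\ge\xi$ this is at most $e^{-\xi/2}$. For $y^2<\xi$ and $\xi\to\infty$, we have uniformly $z\sim\xi^4/4y^2\to\infty$ and $e^{-z}I_0(z)\sim(2\pi z)^{-1/2}$. Since $ye^{-y^2/2}\le e^{-1/2}$,

$$T_{n,0}\le(1+o(1))\sqrt{2/(\pi e)}\;\xi^{-2}.\tag{12}$$

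A simpler bound holds at moderate coupling. The ratio $g=I_1/I_0$ obeys $g'=1-g/z-g^2$. For $\bar g=z/v$ with $v=\sqrt{z^2+4}$,

$$\bar g'-(1-\bar g/z-\bar g^2)=(v-2)^2/v^3\ge0 .$$

So $z(\bar g-g)\exp\int_0^z(g+\bar g)$ is nondecreasing from zero, and $g\le\bar g$. Integration gives $\ln I_0(z)\le\sqrt{z^2+4}-2$. As $\sqrt{z^2+c^2}-c$ decreases with $c$, Eq. (11) yields

$$T_{n,0}\le e^{-\xi^2/2}\qquad(\xi\le2).\tag{13}$$

**Reduction to plane geometry.** For general $k$ put $f(\alpha)=\pi^{-1/2}|\langle\alpha|\phi\rangle|$, which has unit norm in $L^2(\mathbb C)$. Inserting the coherent-state resolution of the identity in (10) gives

$$|s_n|\le B(f,f),\qquad B(f,g)=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\int f(\alpha)\,g(\alpha-\beta_\vartheta)\,d^2\alpha .\tag{14}$$

The form $B$ is symmetric, because $\beta_{\vartheta+\pi}=-\beta_\vartheta$, and its norm is at most one. Let $\mathcal N(E)$ be its norm on functions supported in the disc $|\alpha|^2\le E$. We claim that

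$$\mathcal N(E)\le\frac{E}{\pi\sqrt{\xi^4-16E^2}}\qquad(E\le\xi^2/8).\tag{15}$$

Call $\alpha$ and $\alpha'=\alpha-\beta_\vartheta$ a pair if both lie in the disc. For a pair $|\beta_\vartheta|^2\le4E$, so

$$\xi^2|\sin2\vartheta|\le4E,\qquad \xi^2\sin^2\vartheta\le4E\le\xi^2/2 .$$

Thus $\vartheta$ lies within $\vartheta_0=\frac12\arcsin(4E/\xi^2)$ of $0$ or of $\pi$.

Set $c=\cos\vartheta_0$ and $r=\sqrt E$. Let $P(u)=\sqrt{E-u^2}$ for $|u|\le r$, and $P(u)=0$ otherwise. For $\alpha$ in the disc, let $d(\alpha)$ be the fraction of angles $\vartheta$ for which $\alpha-\beta_\vartheta$ is also in the disc, and write $u=\mathrm{Re}\,\alpha$.

On the two arcs of admissible angles, $\mathrm{Re}(\alpha-\beta_\vartheta)$ lies in $[u-y,u-cy]$ and in $[u+cy,u+y]$ respectively. Let $u_-$ and $u_+$ be the points of these intervals nearest to zero. On either arc $\mathrm{Im}\,\beta_\vartheta$ is monotone with speed at least $cY$, so

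$$d(\alpha)\le\frac{y}{\pi c\,\xi^2}\,\big[P(u_-)+P(u_+)\big].\tag{16}$$

For $u_1,u_2\in[-r,r]$ and $l=|u_1-u_2|$, concavity of the square root gives

$$l\,\frac{P(u_1)+P(u_2)}2\le l\sqrt{E-l^2/4}\le E .\tag{17}$$

There are two cases.

*Case $cy\le r$.* If both $u_\pm$ lie in $[-r,r]$, they are at least $2cy$ apart, and (17) gives $y[P(u_-)+P(u_+)]\le E/c$. Otherwise that expression is at most $yr\le E/c$. Hence $d(\alpha)\le E/(\pi c^2\xi^2)$ throughout the disc.

*Case $cy>r$.* Order a pair so that the real parts satisfy $u-u'=q\in[cy,y]$. Then $u>0>u'$, and only one arc contributes to (16) for each point. The contributions are $P(u-cy)$ for $\alpha$ and $P(u'+cy)$ for $\alpha'$. Both arguments lie in $[-r,r]$, and they differ by $2cy-q\ge(2c-1)y$, so (17) applies.

In both cases every pair satisfies

$$\sqrt{d(\alpha)d(\alpha')}\le\frac{E}{\pi c(2c-1)\xi^2}=:K_E .$$

We finish with a Schur test. On pairs, bound $|f(\alpha)g(\alpha')|$ by $K_E|f(\alpha)g(\alpha')|/\sqrt{d(\alpha)d(\alpha')}$, and apply the Cauchy–Schwarz inequality in (14). Integration over $\vartheta$ cancels $d$ in each factor, leaving $|B(f,g)|\le K_E\|f\|\|g\|$. Since $c(2c-1)\ge\cos2\vartheta_0$, this proves (15). Together with $\mathcal N\le1$, it also gives $\mathcal N(E)\le8E/\xi^2$ for all $E$.

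**The tails.** The weight of $f^2$ outside a centred disc is a quadratic form that is diagonal in the number basis [17]. Integrating in polar coordinates, we get for $\phi\in V_k$

$$\int_{|\alpha|^2>E}f^2\,d^2\alpha=\sum_{m\le k}|\phi_m|^2e^{-E}\sum_{l\le m}\frac{E^l}{l!}\le\tau_k(E):=e^{-E}\sum_{l\le k}\frac{E^l}{l!}.$$

Let $f_0$ be the restriction of $f$ to the disc. Then $B(f,f)=B(f_0,f_0)+B(f-f_0,f+f_0)$, which gives the explicit criterion

$$T_{n,k}\le\frac{E}{\pi\sqrt{\xi^4-16E^2}}+2\sqrt{\tau_k(E)}\qquad\text{for every }0<E\le\xi^2/8 .\tag{18}$$

For a bound uniform in $k$ we use many discs. Put $\kappa=k+1$ and $\Psi(v)=v-1-\ln v$. The function $\tau_k$ is the tail of a gamma distribution with mean $\kappa$, so Chernoff's bound gives $\tau_k(\kappa v)\le e^{-\kappa\Psi(v)}$ for $v\ge1$.

Fix $\delta>0$, let $E_j=(j+1)(1+\delta)\kappa$, and let $f_j$ be the restriction of $f$ to $|\alpha|^2\le E_j$. Convexity gives $\Psi(j(1+\delta))\ge j\Psi(1+\delta)$ for $j\ge1$. Hence $\|f_j-f_{j-1}\|\le\varrho^j$, where $\varrho=e^{-\kappa\Psi(1+\delta)/2}$. Summing the increments $B(f_j-f_{j-1},f_j+f_{j-1})$, we obtain

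$$T_{n,k}\le\mathcal N(E_0)+\frac{16E_0}{\xi^2}\sum_{j\ge1}(j+1)\varrho^j ,\tag{19}$$

where $\mathcal N(E_0)$ stands for its supremum over the ellipses.

With $\delta=1$, the ratio $\varrho$ is bounded away from one uniformly in $k$. There is therefore an absolute constant $C$ such that

$$T_{n,k}\le C\,(k+1)/\xi^2\qquad\text{for all }n,k,\xi .\tag{20}$$

If instead $k\to\infty$ with $k=o(\xi^2)$, the sum in (19) tends to zero for each $\delta$. Using (15) and then letting $\delta\to0$ gives

$$T_{n,k}\le(1+o(1))\,\frac{k}{\pi\xi^2}.\tag{21}$$

## 4 Attainable step heights of the MJJ at strong coupling

We now show that these bounds are attained up to $k\sim\xi^{4/3}$, and that the step saturates beyond that rank. In this section $\xi\ge1$, constants may depend on $n$, and $\hat x,\hat p$ are the quadratures with $[\hat x,\hat p]=i$.

**Ranks below saturation.** Let $h_m$ be the Hermite functions, and let $K_k^\pm(u)$ be the sum of $h_m(u)^2$ over even ($+$) or odd ($-$) $m\le k$. Fix $0<u\le2\sqrt\kappa$ and choose the parity with the larger sum. Summing over that parity only, put

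$$\phi(x)=K_k^\pm(u)^{-1/2}\sum_mh_m(u)h_m(x).$$

This is a real unit vector in $V_k$ of definite parity, and $\phi(u)^2=K_k^\pm(u)$. Its characteristic function at $\beta=(q+is)/\sqrt2$ is

$$X(q,s)=\int\phi(x+q/2)\,\phi(x-q/2)\,e^{isx}\,dx .$$

It is real and even in each variable, and $\int X(2u,s)\,ds=\pm2\pi\phi(u)^2$.

Put $\sigma=\xi^2/u$. By squeezing and displacing $\phi$ we obtain a state of rank at most $k$ with

$$\langle D(\xi e^{i\vartheta})\rangle=e^{iA\cos\vartheta}X(2u\cos\vartheta,\sigma\sin\vartheta).$$

We choose $A=0$ for even $n$ and $A=\pi/2$ for odd $n$. Combining $\vartheta$ with $\vartheta+\pi$ in (5) gives

$$|s_n|=\frac1\pi\bigg|\int_{-\pi/2}^{\pi/2}g_n(\vartheta)\,X(2u\cos\vartheta,\sigma\sin\vartheta)\,d\vartheta\bigg| .\tag{22}$$

Here $g_n=\cos n\vartheta$ for even $n$, and $g_n=\cos n\vartheta\,\sin(\frac\pi2\cos\vartheta)$ for odd $n$. In both cases $|g_n-\cos\vartheta|\le C\vartheta^2$.

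The operator $\hat p$ maps $V_k$ into $V_{k+1}$ with norm at most $\sqrt{2\kappa}$. So $\|\phi^{(j)}\|\le C\kappa^{j/2}$ for $j\le5$, and four integrations by parts give

$$|X|+\kappa^{-1/2}|\partial_qX|\le C\,(1+|s|/\sqrt\kappa)^{-4}.\tag{23}$$

We make three replacements in (22), bounding each error by (23) and $|\sin\vartheta|\ge2|\vartheta|/\pi$.

1. Replacing $g_n$ by $\cos\vartheta$ costs $O(\kappa^{3/2}\sigma^{-3})$.
2. Replacing $2u\cos\vartheta$ by $2u$ costs $O(u\kappa^2\sigma^{-3})$.
3. After the substitution $s=\sigma\sin\vartheta$, extending the integral to the whole line costs $O(\kappa^2\sigma^{-4})$.

Since $\sigma^{-1}\le2\sqrt\kappa/\xi^2$, each error is $O(\kappa^4\xi^{-6})$. What remains is $2\phi(u)^2/\sigma$. Therefore

$$T_{n,k}\ge\frac{\Gamma_k}{\xi^2}-\frac{C\kappa^4}{\xi^6},\qquad\Gamma_k=\max_{0<u\le2\sqrt\kappa}2u\max_\pm K_k^\pm(u).\tag{24}$$

For $k=0$ we have $\Gamma_0=\max 2ue^{-u^2}/\sqrt\pi=\sqrt{2/(\pi e)}$. With (12), this proves the first line of (3).

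For large $k$ we use the semicircle law [18]: the probability densities $\kappa^{-1/2}\sum_{m\le k}h_m(\sqrt\kappa\,v)^2$ converge weakly to $\pi^{-1}\sqrt{2-v^2}$ on $|v|\le\sqrt2$. The larger parity sum is at least half the full sum. Averaging over an arbitrarily short interval around $v=1$ therefore gives $\liminf\Gamma_k/\kappa\ge1/\pi$. The error in (24) is negligible when $k=o(\xi^{4/3})$, so (21) and (24) prove the second line of (3).

Each $\Gamma_k$ is positive, so also $\Gamma_k\ge c\kappa$ for all $k$, with some $c>0$. By (24), $T_{n,k}\ge c\kappa/2\xi^2$ whenever $\kappa\le c'\xi^{4/3}$, for a small enough $c'>0$. Monotonicity in $k$ then gives the lower bound in (2) for large $\xi$. On a bounded range of $\xi$ that bound follows from $T_{n,k}\ge T_n^{\rm cl}$.

**The quantum limit.** By (6), $Q_n\le\|S_n\|=\sup_m|w_m|$. Put $\nu=4m+2n+2$. The standard estimates for Laguerre functions [19] state that, with $C,\gamma>0$ independent of $m$ and of $\xi\ge1$,

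$$|w_m|\le C\begin{cases}(\xi^2\nu)^{-1/4},&\xi^2\le\nu/2,\\ \nu^{-1/4}\big(\nu^{1/3}+|\nu-\xi^2|\big)^{-1/4},&\nu/2\le\xi^2\le3\nu/2,\\ e^{-\gamma\xi^2},&\xi^2\ge3\nu/2 .\end{cases}\tag{25}$$

Hence $Q_n\le C\xi^{-2/3}$, which with (20) completes the proof of (2).

Let $\zeta_m=(\xi^2-\nu)/(2\xi)^{2/3}$. The Plancherel–Rotach formula [13, Theorem 8.22.8(c)] gives, as $\xi\to\infty$ and uniformly for bounded $\zeta_m$,

$$w_m=(-1)^m\,2^{1/3}\xi^{-2/3}\,\big[\mathrm{Ai}(\zeta_m)+o(1)\big].\tag{26}$$

For $|\zeta_m|\ge M$, Eq. (25) gives $\xi^{2/3}|w_m|\le CM^{-1/4}+o(1)$. The maximum of $|\mathrm{Ai}|$ on the real line is $\mathrm{Ai}(\zeta_*)\approx0.5357$, at $\zeta_*\approx-1.019$. Taking $M$ large, we conclude that

$$Q_n\le\|S_n\|\le(\mu+o(1))\,\xi^{-2/3}.\tag{27}$$

To attain (27), choose $m_*$ with $\zeta_{m_*}\to\zeta_*$, fix a small $\delta>0$, and put $L=\lfloor\delta\xi^{2/3}\rfloor$. Define

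$$b_m=\sin\frac{\pi(m-m_*)}L\quad(m_*\le m\le m_*+L),\qquad b_m=0\quad\text{otherwise}.$$

For even $n$ let $e_m=1+(-1)^m$. For odd $n$ let $e_m=1$ at even $m$ and $e_m=i$ at odd $m$. Then $(-1)^me_{m+n}^*e_m$ equals $|e_m|^2$ in the first case and $-i|e_m|^2$ in the second.

Take the unit vector $\psi\propto\sum e_mb_m|m\rangle$. On its support $\zeta_m=\zeta_*+O(\delta)+o(1)$, and $|b_{m+n}-b_m|\le\pi n/L$. Equations (6) and (26) therefore give

$$|\langle\psi|S_n|\psi\rangle|=\big(\mu+O(\delta)+o(1)\big)\,\xi^{-2/3}.\tag{28}$$

This state has about $\xi^2/4$ photons, but it can be approximated at much lower rank. We have $\|\hat x\psi\|=O(\xi)$. For $|b\rangle=\sum b_m|m\rangle$,

$$\sqrt2\,|\langle m|\hat p|b\rangle|=\big|\sqrt{m+1}\,b_{m+1}-\sqrt m\,b_{m-1}\big|=O(\xi/L),$$

and at most $L+3$ of these numbers are nonzero. The vector $\sum e_mb_m|m\rangle$ has squared norm of order $L$, and it is a combination of $|b\rangle$ and its parity image with bounded coefficients. Hence $\|\hat p\psi\|=O(\xi/L)$.

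Let $G$ be the squeeze that equalizes the two quadrature norms. In the state $G\psi$,

$$\langle a^\dagger a\rangle+\tfrac12=\|\hat x\psi\|\,\|\hat p\psi\|=O(\xi^{4/3}/\delta).$$

By Markov's inequality, the weight of $G\psi$ outside $V_k$ is $O(\xi^{4/3}/\delta k)$. If $k/\xi^{4/3}\to\infty$, then $\psi$ is within $o(1)$ in norm of a unit vector of rank at most $k$. By (27), passing to that vector changes (28) by $o(\xi^{-2/3})$. Letting $\delta\to0$ proves the third line of (3).

**Even and odd CS.** For these states the odd steps vanish, and for even $n$ Ref. [9] gives

$$|s_n|=e^{-\xi^2/2}\,\frac{\big|J_n(2\xi|Z|)\pm e^{-2|Z|^2}I_n(2\xi|Z|)\big|}{1\pm e^{-2|Z|^2}} .\tag{29}$$

The classical mixture of $|\pm Z\rangle$ has steps at the same voltages, with height $e^{-\xi^2/2}|J_n(2\xi|Z|)|$. It is the height of a step, and not its position, that reveals nonclassicality.

At $|Z|=\xi/2$ the modified Bessel term dominates, and $|s_n|\sim1/(\sqrt{2\pi}\,\xi)$ as $\xi\to\infty$. By (21), this step certifies a rank of at least $(\sqrt{\pi/2}-o(1))\,\xi$. The optimal field gives a step higher by a factor of order $\xi^{1/3}$, and certifies a rank of at least $(\pi\mu-o(1))\,\xi^{4/3}$.

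The test also works at moderate coupling. At $\xi=2$, $|Z|=1$ and $n=2$, the tabulated values $J_2(4)\approx0.364$ and $I_2(4)\approx6.422$ give $|s_2|\approx1.09\,e^{-2}$ for the even CS. This exceeds the bound $e^{-2}$ that (13) places on every mixture of Gaussian states. The classical limit is about $0.49\,e^{-2}$.

## 5 Concluding remarks

We have turned the qualitative sensitivity of the MJJ to nonclassical light into a set of thresholds. Vacuum fluctuations suppress the steps of classical light exponentially in $\xi^2$. Gaussian light restores them to order $\xi^{-2}$. Increasing the stellar rank raises them in proportion to $k$, with asymptotic slope $1/(\pi\xi^2)$, until they saturate at $\mu\xi^{-2/3}$. A measured height above $T_{n,k}$ excludes every state of rank at most $k$, whatever its energy or purity.

The results concern the single-mode model (4), and they presuppose a calibrated $\xi$ and $I_{cr}$ and a stable phase $\theta_0$. Back-action can be bounded directly. The interaction $-E_J\cos\hat\theta$ has norm at most $E_J$, so by Duhamel's formula it changes the current operator at time $t$ by at most $2I_{cr}E_Jt$. A step height averaged over the first $M$ field periods therefore changes by at most $2\pi ME_J/\omega_1$, for every state.

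Loss is more restrictive. Transmission $\eta$ multiplies $\langle D(\sqrt\eta\,\beta)\rangle$ by $e^{-(1-\eta)|\beta|^2/2}$, so the best step becomes $e^{-(1-\eta)\xi^2/2}Q_n(\sqrt\eta\,\xi)$. By (1) this exceeds the classical limit for every $\eta>0$. Retaining the order $\xi^{-2/3}$, however, requires $1-\eta=O(\xi^{-2})$.

For fixed $k\ge1$, and in the crossover where $k$ is comparable to $\xi^{4/3}$, we have determined $T_{n,k}$ only up to constant factors. The sharp constants in those two ranges remain open.
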